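\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cex}[thm]{Counterexample}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\LSC}{LSC}
\DeclareMathOperator{\USC}{USC}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof of a Liouville theorem]{A short proof of the Liouville theorem for fully nonlinear equations with H\"ormander vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
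\subjclass[2020]{Primary: 35B53, 35J70, 35J60; Secondary: 35B50, 35D40, 35H20.}
\keywords{Liouville theorem, viscosity solution, H\"ormander condition, strong maximum principle, Heisenberg group.}

\begin{abstract}
We give a short, self-contained proof of the Liouville theorem of Bardi and Goffi for fully nonlinear degenerate elliptic equations with subunit H\"ormander vector fields and a Lyapunov function. The original proof depends on a flow-invariance theorem and on the Chow--Rashevskii theorem. We replace both by one minimization over a point and an angle, so that no integral curve appears. The subadditivity assumption is removed, and the explicit criterion on the Heisenberg group is obtained without quoting a comparison theorem. One of the two alternatives in the general theorem needs a hypothesis that the original proof uses tacitly. We state it, and show by an example that it cannot be omitted.
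\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the Liouville property for viscosity subsolutions of
\begin{equation}\label{eq}
F(x,u,Du,D^2u)=0\quad\text{in }\R^d,
\end{equation}
where $F$ is continuous and proper, and is elliptic only along a family of vector fields satisfying H\"ormander's condition. One is given a Lyapunov function, that is, a supersolution $w$ outside a ball that tends to $+\infty$ at infinity. The aim is to show that a subsolution $u$ is constant as soon as
\begin{equation}\label{growth}
\limsup_{|x|\to\infty}\frac{u(x)}{w(x)}\le 0 .
\end{equation}
Bardi and Goffi state this in \cite[Theorem 3.6]{BG1} under either of two alternatives: $F$ does not depend on $u$, or $u\ge0$. They deduce from it an explicit criterion on the Heisenberg group \cite[Theorem 4.2]{BG1}. All references to \cite{BG1} are to the arXiv version of June 2020.

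We first recall the earlier work. For linear equations the use of such a function $w$ is Khas'minskii's test, see \cite{Gri}. It was applied to linear subelliptic equations by Mannucci, Marchi and Tchou \cite{MMT} and to Bellman equations by Bardi and Cesaroni \cite{BC}. Further geometries are treated in \cite{BG2}. The common scheme is to prove that $u-\zeta w$ is a subsolution for $\zeta>0$, deduce that $u$ attains its maximum, and quote a strong maximum principle.

Most of the difficulty lies in the last step. The principle needed for \eqref{eq} is that of \cite{BG}, which extends results of Bony \cite{Bony} and of Bardi and Da Lio \cite{BDL}. Its proof has three parts. A Hopf barrier shows that the fields are orthogonal to the exterior normals of the set $K$ of maximum points. An invariance theorem of Bony--Brezis type \cite{Bony,Bre} shows that their trajectories cannot leave $K$. Finally, the Chow--Rashevskii theorem shows that these trajectories reach every point.

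Our proof avoids trajectories. Its main step, Lemma \ref{bracket}, shows that orthogonality to the normals of a closed set passes from two fields to their bracket, by writing the first order conditions of a single minimum problem. This fact is due to Bony \cite{Bony}; a version for Poisson brackets is recorded in \cite[Theorem 3.5]{KMS}. What we contribute is the argument, which we have not found elsewhere. The rest consists of one test function and one comparison on an annulus. No result from the literature is used in the proofs of the theorems.

One correction to the statement is necessary. When $F$ does not depend on $u$ we prove \cite[Theorem 3.6]{BG1} as stated, and with fewer hypotheses. Under the alternative $u\ge0$, the printed statement is false, see Counterexample \ref{cex}. Its proof uses that the small multiples $\zeta w$ are supersolutions, and this does not follow from the printed assumptions. We therefore include this property as condition (L) in that alternative. It is automatic for positively homogeneous operators, which include all the extremal operators treated in \cite{BG1}. In particular, the theorem on the Heisenberg group is proved here with no added hypothesis.

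Section \ref{glimpse} contains the bracket lemma. Section \ref{general} proves the general theorem and applies it to Pucci's operators, and Section \ref{heis} deals with the Heisenberg group. Section \ref{sharp} compares the proof with the earlier ones and gives the counterexample.

\section{A glimpse of the method: closed sets and brackets}\label{glimpse}

Let $\Omega\subseteq\R^d$ be open and $K\subseteq\Omega$ relatively closed. A vector field $X$ acts on functions by $X\varphi=X\cdot D\varphi$.

\begin{defn}
The field $X$ is \emph{tangent} to $K$ if $X\varphi(z)=0$ whenever $\varphi\in C^\infty(\Omega)$ and $\varphi|_K$ has a local minimum at $z\in K$.
\end{defn}

Linear combinations of tangent fields are clearly tangent.

\begin{lemma}\label{bracket}
If the smooth fields $X$ and $Y$ are tangent to $K$, so is $[X,Y]$.
\end{lemma}

\begin{proof}
Let $\varphi|_K$ have a local minimum at $z$. Adding $|x-z|^2$ to $\varphi$ does not change $D\varphi(z)$. So we may assume that $z$ is the only minimum point of $\varphi$ on $K\cap\overline B$, for a ball $B\Subset\Omega$ centered at $z$. For $\theta\in\R$ put
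\[
V_\theta=\cos\theta\,X+\sin\theta\,Y,\qquad W_\theta=\partial_\theta V_\theta=-\sin\theta\,X+\cos\theta\,Y .
\]
These fields are tangent to $K$, and $[V_\theta,W_\theta]=[X,Y]$. For $\eps>0$ let $(x_\eps,\theta_\eps)$ minimize
\[
\Phi_\eps(x,\theta)=\varphi(x)+\eps V_\theta\varphi(x)+\frac{\eps^2}{2}\,V_\theta V_\theta\varphi(z)
\]
over the compact set $(K\cap\overline B)\times(\R/2\pi\mathbb Z)$. Note that the last term is evaluated at $z$. Since $\Phi_\eps\to\varphi$ uniformly, $x_\eps\to z$, and so $x_\eps\in B$ for small $\eps$.

Write $V,W$ for the two fields at $\theta=\theta_\eps$. At the minimum point $W\Phi_\eps=0$, because $W$ is tangent to $K$, and $\partial_\theta\Phi_\eps=0$. These two conditions read
\[
W\varphi(x_\eps)+\eps\,WV\varphi(x_\eps)=0,\qquad
W\varphi(x_\eps)+\frac\eps2\,(VW+WV)\varphi(z)=0 .
\]
Subtracting gives $(VW+WV)\varphi(z)=2WV\varphi(x_\eps)$, that is,
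\[
[X,Y]\varphi(z)=2\big(WV\varphi(x_\eps)-WV\varphi(z)\big).
\]
The function $W_\theta V_\theta\varphi$ is continuous in $x$ uniformly in $\theta$, so the right-hand side tends to $0$ with $\eps$.
\end{proof}

H\"ormander's condition for $Z_1,\dots,Z_m$ is
\begin{itemize}
\item[(H)] the fields are smooth, and together with their iterated brackets they span $\R^d$ at every point.
\end{itemize}

\begin{cor}\label{open}
If $Z_1,\dots,Z_m$ satisfy {\upshape(H)} and are tangent to $K$, then $K$ is open.
\end{cor}

\begin{proof}
Let $x_0\in K$, $\overline B(x_0,2r)\subset\Omega$ and $|y-x_0|<r$. A point $z$ of $K\cap\overline B(x_0,2r)$ nearest to $y$ satisfies $|z-y|<r$. Hence it lies in the open ball, and $|x-y|^2$ has a local minimum on $K$ at $z$. By Lemma \ref{bracket}, all the fields and their iterated brackets are orthogonal to $z-y$ at $z$. Then (H) gives $y=z\in K$.
\end{proof}

\section{The general case}\label{general}

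\subsection{An abstract result}

Let $\Sym_d$ be the space of symmetric $d\times d$ matrices, and write $F[\psi]=F(x,\psi,D\psi,D^2\psi)$. Sub- and supersolutions are understood in the viscosity sense \cite{CIL}. We use the following assumptions.
\begin{itemize}
\item[(i)] $F:\R^d\times\R\times\R^d\times\Sym_d\to\R$ is continuous and proper: $F(x,r,p,X)$ is nondecreasing in $r$ and nonincreasing in $X$.
\item[(ii)] If $\Omega$ is bounded and open, $u\in\USC(\overline\Omega)$ is a subsolution in $\Omega$, $v\in\LSC(\overline\Omega)$ is a supersolution in $\Omega$, and $u\le v$ on $\partial\Omega$, then $u\le v$ in $\Omega$.
\item[(iii)] $w\in\LSC(\R^d)$ is a supersolution for $|x|>R_o$, and $w(x)\to+\infty$ as $|x|\to\infty$.
\item[(L)] $\zeta w$ is a supersolution for $|x|>R_o$, for all $\zeta>0$ in some sequence tending to $0$.
\end{itemize}

\begin{prop}\label{attain}
Assume {\upshape(i)--(iii)} and {\upshape(L)}. Let $u\in\USC(\R^d)$ be a subsolution of \eqref{eq} satisfying \eqref{growth}, with $u(x_0)\ge0$ for some $x_0$. Then $u$ attains a nonnegative maximum over $\R^d$.
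\end{prop}

\begin{proof}
Fix $R>\max\{R_o,|x_0|\}$ such that $w>0$ for $|x|\ge R$, and let $M=\max_{|x|\le R}u\ge0$. For $\zeta$ as in (L), the function $v=M+\zeta w$ is a supersolution for $|x|>R$, because $F$ is nondecreasing in $r$. We have $u\le v$ on $|x|=R$ and, by \eqref{growth}, on $|x|=R'$ for all large $R'$. Applying (ii) in $\{R<|x|<R'\}$ gives $u\le M+\zeta w$ for $|x|\ge R$. Now let $\zeta\to0$.
\end{proof}

\subsection{Equations with H\"ormander vector fields}

The scaling assumption and the notion of subunit field are those of \cite{BG,BG1}.
\begin{itemize}
\item[(SC)] There is $\mu:(0,1]\to(0,+\infty)$ such that
\[
F(x,\xi s,\xi p,\xi X)\ge\mu(\xi)F(x,s,p,X)
\]
for all $\xi\in(0,1]$, $s\in[-1,0]$, $x\in\R^d$, $p\ne0$ and $X\in\Sym_d$.
\end{itemize}
By continuity the inequality also holds for $p=0$.

\begin{defn}\label{subunit}
A vector field $Z$ is \emph{subunit} for $F$ if, whenever $Z(x)\cdot p\ne0$, there is $\gamma>0$ with $F(x,0,p,I-\gamma p\otimes p)>0$.
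\end{defn}

(In \cite{BG1} the value $\mu(\xi)=+\infty$ is allowed. It cannot occur if $F$ has a nonzero subunit field, because then $F(x,0,p,X)>0$ for some $x$, $X$ and $p\ne0$.)

The next lemma is Hopf's argument. It is a variant of \cite[Proposition 2.4]{BG}, proved here in one step.

\begin{lemma}\label{hopf}
Assume {\upshape(i)} and {\upshape(SC)}. Let $u\in\USC(\Omega)$ be a subsolution in an open set $\Omega$ that attains a maximum $M\ge0$. Then every subunit field $Z$ is tangent to the relatively closed set $K=\{u=M\}$.
\end{lemma}

\begin{proof}
Suppose that $\varphi|_K$ has a local minimum at $z$ and $Z\varphi(z)\ne0$. By Taylor's formula there is $C>0$ such that $D\varphi(z)\cdot(x-z)\ge-C|x-z|^2$ for $x\in K$ near $z$. With $p=D\varphi(z)/(4C)$ we get
\[
h(x):=p\cdot(x-z)+\tfrac12|x-z|^2\ge\tfrac14|x-z|^2\quad\text{for $x\in K$ near $z$.}
\]
Choose $\gamma>0$ with $F(z,0,p,I-\gamma p\otimes p)>0$ and set $\psi=h-\gamma h^2/2$. Then $\psi(z)=0$, $D\psi(z)=p$ and $D^2\psi(z)=I-\gamma p\otimes p$. Hence, for a small ball $B\Subset\Omega$ centered at $z$,
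\[
F[\psi]>0\ \text{ and }\ \psi>-1\ \text{ on }\overline B,\qquad \psi>0\ \text{ on }K\cap\partial B .
\]
The compact set $\partial B\cap\{\psi\le0\}$ does not meet $K$, so on it $u\le M-\delta$ for some $\delta\in(0,1]$. It follows that $u-\delta\psi<M$ on the whole of $\partial B$, while $u-\delta\psi=M$ at $z$. Thus $u-\delta\psi$ attains its maximum over $\overline B$ at some $y\in B$, and $\delta\psi(y)\le u(y)-M$. In particular $\delta\psi(y)\le u(y)$ and $\psi(y)\in(-1,0]$. The subsolution property, (i) and (SC) now give the contradiction
\[
0\ge F\big(y,u(y),\delta D\psi(y),\delta D^2\psi(y)\big)\ge F[\delta\psi](y)\ge\mu(\delta)F[\psi](y)>0 .\qedhere
\]
\end{proof}

Together with Corollary \ref{open}, this is the strong maximum principle.

\begin{cor}\label{smp}
Assume {\upshape(i)} and {\upshape(SC)}, and let $F$ have subunit fields satisfying {\upshape(H)}. If a subsolution in an open set attains a nonnegative maximum, then the set of its maximum points is open.
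\end{cor}

We can now prove the main result. Its last assertion involves the condition
\begin{equation}\tag{S1}\label{S1}
F(x,r-s,p-q,X-Y)\le F(x,r,p,X)-F(x,s,q,Y)\quad\text{for all arguments}.
\end{equation}
In \cite[Theorem 3.6]{BG1} this is assumed throughout, along with (ii) and a sign condition on $F(x,r,0,0)$.

\begin{thm}\label{main}
Assume {\upshape(i)--(iii)} and {\upshape(SC)}, and let $F$ have subunit fields $Z_1,\dots,Z_m$ satisfying {\upshape(H)}. Let $u\in\USC(\R^d)$ be a subsolution of \eqref{eq} satisfying \eqref{growth}. Suppose that either
\begin{itemize}
\item[(a)] $F(x,r,p,X)$ does not depend on $r$, or
\item[(b)] $u\ge0$ at some point, and {\upshape(L)} holds.
\end{itemize}
Then $u$ is constant. Moreover, {\upshape(ii)} can be dropped if \eqref{S1} holds and $w$ is $C^2$ for $|x|>R_o$.
\end{thm}

\begin{proof}
In case (b), $u$ attains a nonnegative maximum by Proposition \ref{attain}. The set of maximum points is closed, and it is open by Corollary \ref{smp}. So it is $\R^d$.

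Case (a) reduces to (b) on replacing $u$ by $u-u(0)$, once (L) is checked. Let $\zeta\in(0,1]$ and let $\zeta w-\varphi$ have a local minimum at $x$, with $|x|>R_o$. Then so does $w-\varphi/\zeta$, and (SC) with $s=0$ gives $F[\varphi](x)\ge\mu(\zeta)F[\varphi/\zeta](x)\ge0$.

For the last assertion, note that (ii) was used only to compare $u$ with $v=M+\zeta w$ in $A=\{R<|x|<R'\}$. Now $v$ is $C^2$ near $\overline A$ and $F[v]\ge0$ in $A$. If $u-v-\varphi$ has a local maximum at a point of $A$, then at that point
\[
F(x,u-v,D\varphi,D^2\varphi)\le F\big(x,u,D(v+\varphi),D^2(v+\varphi)\big)-F[v]\le0
\]
by \eqref{S1}. So $u-v$ is a subsolution in $A$, and $u-v\le0$ on $\partial A$. If its maximum over $\overline A$ were positive, the maximum points would form a nonempty compact subset of $A$. This set would be open by Corollary \ref{smp}, which is impossible.
\end{proof}

\begin{rem}
The argument given for case (a) shows that (L) also holds whenever (SC) extends to $s>0$, after enlarging $R_o$ so that $w>0$ for $|x|>R_o$. This covers every $F$ that is positively homogeneous in $(r,p,X)$.
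\end{rem}

The result for supersolutions follows by a change of sign. The dual hypotheses below are written with the signs of \cite[Section 2.3]{BG}. In \cite{BG1} the range of $s$ and the subunit inequality are printed with the opposite signs.

\begin{thm}
Assume {\upshape(i)}, {\upshape(ii)}, and the reverse of the inequality in {\upshape(SC)} for $s\in[0,1]$. Let $Z_1,\dots,Z_m$ satisfy {\upshape(H)} and
\[
\inf_{\gamma>0}F(x,0,p,\gamma p\otimes p-I)<0\quad\text{whenever }Z_i(x)\cdot p\ne0 .
\]
Let $W\in\USC(\R^d)$ be a subsolution for $|x|>R_o$ that tends to $-\infty$ at infinity, and let $v\in\LSC(\R^d)$ be a supersolution of \eqref{eq} with $\limsup_{|x|\to\infty}v/W\le0$. Suppose that either $F$ does not depend on $r$, or $v\le0$ at some point and $\zeta W$ is a subsolution for $|x|>R_o$ for arbitrarily small $\zeta>0$. Then $v$ is constant.
\end{thm}

\begin{proof}
Apply Theorem \ref{main} to the operator $-F(x,-r,-p,-X)$, with $u=-v$ and $w=-W$.
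\end{proof}

\subsection{Pucci's subelliptic operators}

Let $\X=(X_1,\dots,X_m)$ satisfy (H). Write $D_\X u=(X_1u,\dots,X_mu)$, and let $(D^2_\X u)^*$ be the symmetric part of the matrix $(X_iX_ju)$. For $0<\lambda\le\Lambda$ and $N\in\Sym_m$ set
\[
\M^-(N)=\inf_{\lambda I\le P\le\Lambda I}\Tr(-PN),\qquad \M^+(N)=-\M^-(-N).
\]
We consider the equations
\begin{align}
\M^-((D^2_\X u)^*)+\inf_{\alpha}\{c^\alpha(x)u-b^\alpha(x)\cdot D_\X u\}&=0,\label{P-}\\
\M^+((D^2_\X v)^*)+\sup_{\alpha}\{c^\alpha(x)v-b^\alpha(x)\cdot D_\X v\}&=0,\label{P+}
\end{align}
under the assumption
\begin{itemize}
\item[(C)] $c^\alpha\ge0$, the functions $b^\alpha$ and $c^\alpha$ are continuous in $x$ uniformly in $\alpha$, and the infimum $\inf_\alpha\{c^\alpha(x)r-b^\alpha(x)\cdot q\}$ is finite for all $x,r,q$.
\end{itemize}
This is implied by the hypotheses of \cite{BG1}, where the $b^\alpha$ are locally Lipschitz uniformly in $\alpha$.

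\begin{cor}\label{pucci}
Assume {\upshape(C)}, and let $w$ satisfy {\upshape(iii)} for \eqref{P-} and be $C^2$ for $|x|>R_o$. Let $u\in\USC(\R^d)$ be a subsolution of \eqref{P-} satisfying \eqref{growth}. If $u\ge0$ at some point, or $c^\alpha\equiv0$ for all $\alpha$, then $u$ is constant.
\end{cor}

\begin{proof}
Write \eqref{P-} in the form \eqref{eq}. The finiteness in (C) makes $b^\alpha(x)$ and $c^\alpha(x)$ bounded in $\alpha$ for each $x$. So $F$ is the infimum of an equicontinuous family of proper operators that are linear in $(r,p,X)$. It is therefore continuous, proper, positively homogeneous and superadditive, which gives (i), (SC), (L) and \eqref{S1}. By superadditivity,
\[
F(x,0,p,I-\gamma p\otimes p)\ge F(x,0,p,I)+\gamma\lambda\sum_{j=1}^m(X_j(x)\cdot p)^2 ,
\]
so each $X_j$ is subunit. The last assertion of Theorem \ref{main} applies.
\end{proof}

\section{The Heisenberg vector fields}\label{heis}

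Write the points of $\R^{2d+1}$ as $x=(x_H,t)$ with $x_H=(x_1,\dots,x_{2d})$, and put
\[
x_H^\perp=(x_{d+1},\dots,x_{2d},-x_1,\dots,-x_d),\qquad
\rho=(|x_H|^4+t^2)^{1/4},\qquad \eta=|x_H|^2x_H+t\,x_H^\perp .
\]
The Heisenberg group $\He^d$ is generated by the fields $X_j=\partial_j+2(x_H^\perp)_j\,\partial_t$, $j=1,\dots,2d$. They satisfy (H) because $[X_1,X_{d+1}]=-4\partial_t$. The homogeneous dimension is $Q=2d+2$. The following statement is \cite[Theorem 4.2]{BG1}.

\begin{thm}\label{thmH}
Let $\X$ be the Heisenberg fields. Assume {\upshape(C)} and
\begin{equation}\label{cond}
\sup_\alpha\Big\{b^\alpha(x)\cdot\frac{\eta}{|x_H|^2}-c^\alpha(x)\frac{\rho^4}{|x_H|^2}\log\rho\Big\}\le\lambda-\Lambda(Q-1)
\end{equation}
for $\rho$ large and $x_H\ne0$.
\begin{itemize}
\item[(A)] A subsolution $u\in\USC(\R^{2d+1})$ of \eqref{P-} with $\limsup_{|x|\to\infty}u/\log\rho\le0$ is constant, provided $u\ge0$ or $c^\alpha\equiv0$.
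\item[(B)] A supersolution $v\in\LSC(\R^{2d+1})$ of \eqref{P+} with $\liminf_{|x|\to\infty}v/\log\rho\ge0$ is constant, provided $v\le0$ or $c^\alpha\equiv0$.
\end{itemize}
\end{thm}

\begin{proof}
Part (B) is (A) applied to $u=-v$. For (A), by Corollary \ref{pucci} it suffices to show that $w=\log\max\{\rho,1\}$ is a supersolution for large $\rho$.

Let $f=|x_H|^2+it$, so that locally $w=\frac12\re\log f$ where $\rho>1$. We have $D_\X f=2(x_H+ix_H^\perp)$, and $(D^2_\X f)^*=2I$ because the map $x_H\mapsto x_H^\perp$ is antisymmetric. Define $e_1,e_2\in\R^{2d}$ and $\kappa\ge0$ by
\[
e_1+ie_2=\frac{x_H+ix_H^\perp}{f},\qquad \kappa=\re\frac1f=\frac{|x_H|^2}{\rho^4}.
\]
The vectors $x_H$ and $x_H^\perp$ are orthogonal and have equal length. Hence $e_1\cdot e_2=0$ and $|e_1|^2=|e_2|^2=\kappa$. The chain rule gives
\[
D_\X w=e_1=\frac{\eta}{\rho^4},\qquad (D^2_\X w)^*=\kappa I-2\,e_1\otimes e_1+2\,e_2\otimes e_2 .
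\]
The eigenvalues of this matrix are $-\kappa$, $3\kappa$, and $\kappa$ with multiplicity $2d-2$. So the left-hand side of \eqref{P-}, evaluated on $w$, equals
\[
\kappa\big(\lambda-\Lambda(Q-1)\big)+\inf_\alpha\Big\{c^\alpha\log\rho-b^\alpha\cdot\frac{\eta}{\rho^4}\Big\}.
\]
For large $\rho$ this is nonnegative. This follows from \eqref{cond} if $x_H\ne0$, and from $\kappa=0$, $\eta=0$ and $c^\alpha\ge0$ if $x_H=0$.
\end{proof}

The Lyapunov function $\log\rho$ is that of \cite{BG1}, where the eigenvalues are taken from Cutr\`i and Tchou \cite{CT}. The function $f$ is a standard tool of complex analysis on $\He^d$.

\section{Comparison with the literature and sharpness of the assumptions}\label{sharp}

\subsection{The earlier proofs}

Lemma \ref{bracket} replaces both the invariance theorem and the Chow--Rashevskii theorem used in \cite{BG}. One can also avoid the latter by following Bony \cite{Bony}: prove that the flows of tangent fields preserve $K$, then recover the bracket from compositions of flows. That route still needs the invariance theorem and the theory of ordinary differential equations. The proof of Lemma \ref{bracket} needs only the existence of a minimum on a compact set.

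Proposition \ref{attain} is the classical comparison of $u$ with $M+\zeta w$. It replaces the viscosity argument in \cite{BC,BG1} showing that $u-\zeta w$ is a subsolution, which is where those papers use subadditivity. For smooth $w$ we argue as in the linear case \cite[Section 2]{BG1}. This is why Theorem \ref{thmH} does not need the subelliptic comparison principle of \cite{BG}.

\subsection{Condition (L) cannot be omitted}

\begin{cex}\label{cex}
In $\R^3$ let
\[
F(x,r,p,X)=-\Tr X+g(r),\qquad g(r)=\min\{r,0\}+\max\{r-1,0\}.
\]
We check all the assumptions of \cite[Theorem 3.6]{BG1}.

The function $g$ is nondecreasing and $1$-Lipschitz, and $g\ge0$ on $[0,\infty)$. So (i) holds and $F(x,r,0,0)\ge0$ for $r\ge0$. Moreover $g(r+s)\ge g(r)+g(s)$. For $s\le0$ this follows from the Lipschitz bound and $g(s)=s$, and likewise for $r\le 0$. For $r,s\ge0$ it follows from the convexity of $g$ on $[0,\infty)$ and $g(0)=0$. Thus \eqref{S1} holds.

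Since $F$ is linear for $r\le0$, (SC) holds with $\mu(\xi)=\xi$. The coordinate fields satisfy (H), and they are subunit because $F(x,0,p,I-\gamma p\otimes p)=\gamma|p|^2-3$. The function $w=|x|^2$ satisfies (iii), since $F[w]=|x|^2-7>0$ for $|x|>3$.

Property (ii) is standard. Suppose that $u-v$ is positive somewhere in $\Omega$. For small $\delta>0$, the function $u+\delta|x|^2-v$ attains its maximum only at interior points where $u>v$. Doubling the variables \cite[Lemma 3.1 and Theorem 3.2]{CIL} gives points $x,y\in\Omega$ with $u(x)>v(y)$ and matrices $X\le Y$ such that
\[
-\Tr(X-2\delta I)+g(u(x))\le0\le-\Tr Y+g(v(y)).
\]
This implies $6\delta\le0$, a contradiction.

Nevertheless, $u=1-(1+|x|^2)^{-1/2}$ is not constant, takes values in $[0,1)$, and satisfies
\[
F[u]=-3(1+|x|^2)^{-5/2}<0\quad\text{in }\R^3 .
\]
The property that fails is (L): we have $F[\zeta w]=-6\zeta<0$ for $|x|\le\zeta^{-1/2}$.
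\end{cex}

\end{document}
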